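\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Hr}{\mathcal H^{\mathrm{rect}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Federer's characterization for sets\\ with $\sigma$-finite boundary in metric spaces
\footnote{{\it Keywords\,}: set of finite perimeter, strong boundary, reduced boundary,
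rectifiability, removable set, metric measure space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Federer and Lahti, a set has finite perimeter as soon as its
measure-theoretic boundary, or just its strong boundary, has finite codimension one
measure. We show that only the regular part of the boundary needs to have finite measure,
provided that the rest is $\sigma$-finite. In a complete doubling metric space with a
Poincar\'e inequality, the perimeter of a set with $\sigma$-finite strong boundary is
comparable to the measure of the rectifiable part of that boundary. In $\R^n$, the
perimeter of a set with $\sigma$-finite measure-theoretic boundary equals the measure of
the set of points where it has a normal, and no weaker condition in terms of Hausdorff
measures suffices. We also obtain a converse of the Federer--Vol'pert theorem and a
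geometric description of the closed $\sigma$-finite sets that are removable for the
Poincar\'e inequality.
\end{abstract}

\section{Introduction}

If $E\subset\R^n$ has finite perimeter, then by the theorems of De Giorgi and Federer all
the usual notions of boundary agree up to $\Ha^{n-1}$-negligible sets. In increasing order,
they are
\[
\mathcal NE\subset\Sigma_{1/2}E\subset\Sigma_\beta E\subset\partial^*E .
\]
Here $\mathcal NE$ is the set of points $x$ where $E$ has a measure-theoretic normal,
meaning that $(E-x)/r$ converges locally in measure to a half-space as $r\to0$. In the
strong boundary $\Sigma_\beta E$ both $E$ and its complement have lower density at least
$\beta$, and $\partial^*E$ is the measure-theoretic boundary. The definitions are given in
Section \ref{sec:prelim}.

The converse problem is to decide how little of the boundary of a measurable set one needs
to measure in order to know that its perimeter is finite. Federer \cite[4.5.11]{Fed} showed
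that $\Ha^{n-1}(\partial^*E)<\infty$ is enough. In complete metric spaces with a doubling
measure and a Poincar\'e inequality, the structure theory is due to Ambrosio \cite{A1} and
Federer's criterion to Lahti \cite{L-Fed}; there $\Ha^{n-1}$ is replaced by the codimension
one measure $\Ha$. Answering a question of Chleb\'ik \cite{Chl}, Lahti \cite{L-new} then
proved that $\Ha(\Sigma_\beta E)<\infty$ suffices for a small structural $\beta>0$.

Two gaps remain between these criteria and the structure theory. First, Federer's theorem
holds with the integralgeometric measure, and so it ignores any purely unrectifiable
$\sigma$-finite part of $\partial^*E$. This feature comes from slicing by lines, and it is
absent from the criteria of \cite{L-Fed,L-new}. Second, none of the criteria reaches the
sets $\mathcal NE$ and $\Sigma_{1/2}E$. Some condition on the rest of the boundary is needed
for either purpose, as the von Koch snowflake shows. We prove that $\sigma$-finiteness
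is enough for both.

In a metric space we call a set \emph{rectifiable} if $\Ha$-almost all of it is covered by
the measure-theoretic boundaries of countably many sets of finite perimeter. In $\R^n$ this
is the usual countable $(n-1)$-rectifiability. We write $\Hr(A)$ for the supremum of the
measures of the rectifiable subsets of $A$.

\begin{theorem}\label{thm:strong}
Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a
$(1,1)$-Poincar\'e inequality. There are $0<\beta\le1/2$ and $C\ge1$, depending only on the
doubling and Poincar\'e constants, with the following property. If $\Om\subset X$ is open,
$E\subset X$ is $\mu$-measurable, and $\Sigma_\beta E\cap\Om$ is $\sigma$-finite with
respect to $\Ha$, then
\[
C^{-1}\Hr(\Sigma_\beta E\cap\Om)\le P(E,\Om)\le C\,\Hr(\Sigma_\beta E\cap\Om).
\]
\end{theorem}

Thus if $E$ and its complement have positive measure, then $\Sigma_\beta E$ either fails to
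be $\sigma$-finite or contains a rectifiable set of positive measure. In $\R^n$ it follows
that $P(E,\Om)$ equals the integralgeometric measure of $\Sigma_\beta E\cap\Om$ whenever this
set is $\sigma$-finite. Theorem \ref{thm:strong} contains the main theorems of
\cite{L-Fed,L-new}, and our proof uses neither of them.

When the whole measure-theoretic boundary is $\sigma$-finite, we can go down to
$\mathcal NE$.

\begin{theorem}\label{thm:normal}
Let $\Om\subset\R^n$ be open and let $E\subset\R^n$ be measurable. If $\partial^*E\cap\Om$ is
$\sigma$-finite with respect to $\Ha^{n-1}$, then
\[
P(E,\Om)=\Ha^{n-1}(\mathcal NE\cap\Om)=\Ha^{n-1}(\Sigma_{1/2}E\cap\Om).
\]
\end{theorem}

The metric version is Corollary \ref{cor:sets}. The hypothesis is optimal in two ways, see
Proposition \ref{prop:example}. It cannot be replaced by $\Ha^\varphi(\partial^*E)=0$ for any
gauge $\varphi(r)=o(r^{n-1})$, nor by the $\sigma$-finiteness of $\Sigma_\beta E$ for any
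$\beta>0$. The closest earlier result on $\sigma$-finite boundaries that we know of is that
of Bruckner, Davies, and Goffman \cite{BDG}, who showed that a totally disconnected compact
set of positive measure cannot have one.

Theorem \ref{thm:normal} is a special case of a converse of the Federer--Vol'pert theorem.
For a measurable function $u$, let $J_u$ be the set of points $x$ at which $u$ has two
different approximate limits $u^\pm(x)\in[-\infty,\infty]$ on the two sides of some
hyperplane through $x$.

\begin{theorem}\label{thm:functions}
Let $\Om\subset\R^n$ be open and let $u\in L^1_{\loc}(\Om)$ be approximately differentiable
outside a set that is $\sigma$-finite with respect to $\Ha^{n-1}$. Then
\[
\|Du\|(\Om)=\int_\Om|\nabla u|\,dx+\int_{J_u}|u^+-u^-|\,d\Ha^{n-1},
\]
where both sides may be infinite.
\end{theorem}

Exceptional sets of $\sigma$-finite measure are familiar from criteria for Sobolev
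regularity, in which the function is assumed continuous, as in Balogh--Cs\"ornyei \cite{BC},
or quasicontinuous, as in Lahti--Li \cite{LL}. Theorem \ref{thm:functions} assumes nothing
about the behavior of $u$ on the exceptional set, and discontinuities other than jumps are
simply not counted.

Our last result concerns removable sets; for background see \cite{Kos,BBL,L-rem}.

\begin{corollary}\label{cor:removable}
Let $X$ be as in Theorem \ref{thm:strong} and let $K\subset X$ be closed and $\sigma$-finite
with respect to $\Ha$. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $K$ is purely unrectifiable, that is, $\Hr(K)=0$;
\item $\|Du\|(\Om)=\|Du\|(\Om\setminus K)$ for every open $\Om\subset X$ and every
$u\in L^1_{\loc}(\Om)$;
\item the space $(X\setminus K,d,\mu)$ supports a $(1,1)$-Poincar\'e inequality.
\end{enumerate}
\end{corollary}

There are two main arguments. In Section \ref{sec:functions} we show that infinite variation
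survives, in a smaller ball, the removal of a neighborhood of any one set of finite
$\Ha$-measure. Repeating this, as in the proof of Baire's theorem, we find a singular point
outside a given $\sigma$-finite set. This argument says nothing about the scales between
consecutive balls, so it cannot produce points of $\Sigma_\beta E$. For that purpose we
construct in Section \ref{sec:separating} a set that is close to $E$ and whose boundary lies,
up to a small error, where $E$ and its complement are both visible at all scales.
In Section \ref{sec:strong} we deduce that, in the absence of a large rectifiable piece of
$\Sigma_\beta E$, one can descend to a smaller ball through such scales while halving the
codimension one density of any given measure. The theorems are proved in Section
\ref{sec:proofs}, and Section \ref{sec:example} contains the example. The ideas of hiding the
exceptional set in an open set of small perimeter, and of reaching the strong boundary
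through a chain of balls, are taken from \cite{L-new}.

\section{Notation and definitions}\label{sec:prelim}

\textbf{Standing assumptions:} $(X,d)$ is a complete metric space with at least two points,
and $\mu$ is a Borel regular outer measure with $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open
balls $B=B(x,r)$, where $tB:=B(x,tr)$. Moreover, there are $C_P,\lambda\ge1$ such that
\[
\int_B|u-u_B|\,d\mu\le C_Pr\int_{\lambda B}g\,d\mu
\]
whenever $u\in L^1_{\loc}(X)$ and $g$ is an upper gradient of $u$; here $u_B$ is the mean
value of $u$ in $B$. Such a space is proper. We refer to \cite{BB} for the basic theory. A
constant is \emph{structural} if it depends only on $C_d,C_P,\lambda$. The letters $C$ and $c$
denote positive structural constants that may change from line to line, and $\Om$ is always an
open set.

For a ball $B=B(x,r)$ and a Borel measure $\nu$ we write
\[
h(B):=\frac{\mu(B)}r,\qquad\Theta_\nu(x,r):=\frac{\nu(B)}{h(B)}.
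\]
The codimension one Hausdorff measure is $\Ha(A):=\lim_{\delta\to0}\inf\sum_ih(B_i)$, the
infimum being over countable covers of $A$ by balls of radius at most $\delta$. In $\R^n$ it
is comparable to $\Ha^{n-1}$. From now on, ``$\sigma$-finite'' refers to $\Ha$. Such sets have
$\mu$-measure zero.

Let $E\subset X$ be measurable. We denote by $I_E$ and $O_E$ the sets of points where $E$ has
density $1$ and $0$, and we put $\partial^*E:=X\setminus(I_E\cup O_E)$. A ball $B$ is
\emph{$\delta$-balanced} (for $E$) if
\[
\mu(B\cap E)\ge\delta\mu(B)\quad\text{and}\quad\mu(B\setminus E)\ge\delta\mu(B).
\]
The strong boundary is the Borel set
\[
\Sigma_\beta E:=\Big\{x\in X:\ \liminf_{r\to0}
\frac{\min\{\mu(B(x,r)\cap E),\mu(B(x,r)\setminus E)\}}{\mu(B(x,r))}\ge\beta\Big\}.
\]

The total variation of $u\in L^1_{\loc}(\Om)$ is
$\|Du\|(\Om):=\inf\liminf_i\int_\Om g_i\,d\mu$, where the infimum is over sequences
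$u_i\to u$ in $L^1_{\loc}(\Om)$ with upper gradients $g_i$ in $\Om$. The perimeter is
$P(E,\Om):=\|D\chi_E\|(\Om)$. We use the following facts from Miranda \cite{M}. The total
variation is lower semicontinuous in $L^1_{\loc}(\Om)$, it is the supremum of its values on
open sets $U\Subset\Om$, and when finite it extends to a Radon measure on $\Om$. The perimeter
is countably subadditive under unions of sets. A sequence of sets with bounded perimeters in
$\Om$ has a subsequence converging in $L^1_{\loc}(\Om)$. The coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_{\R}P(\{u>t\},A)\,dt
\end{equation}
holds for $A=\Om$, and for all Borel sets $A\subset\Om$ if $\|Du\|(\Om)<\infty$. Applied to
a truncated distance function, it gives
\begin{equation}\label{eq:slices}
\int_a^bP(B(z,\rho),A)\,d\rho\le\mu\big(A\cap B(z,b)\setminus B(z,a)\big)
\end{equation}
for Borel sets $A$ and $0<a<b$. In particular, for every ball $B$,
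\begin{equation}\label{eq:good ball}
P(tB,X)\le C_dh(B)\quad\text{for some }t\in(1,2).
\end{equation}

The Poincar\'e inequality holds with $\|Du\|(\lambda B)$ in place of
$\int_{\lambda B}g\,d\mu$. This gives the relative isoperimetric inequality
\begin{equation}\label{eq:rel iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le2C_PrP(E,\lambda B).
\end{equation}
Similarly, the Sobolev--Poincar\'e inequality \cite[Theorem 4.21]{BB} gives a structural
$s>1$ such that
\begin{equation}\label{eq:iso}
\Big(\frac{\mu(G)}{\mu(B)}\Big)^{1-1/s}h(B)\le CP(G,X)
\quad\text{if }G\subset B\text{ and }\mu(G)\le\tfrac12\mu(B).
\end{equation}
By \cite[Theorems 5.3 and 5.4]{A1} and \cite[Theorem 4.6]{AMP}, there are structural
$\alpha>0$ and $0<\gamma\le1/2$ such that if $P(E,\Om)<\infty$, then
\begin{equation}\label{eq:Ambrosio}
\alpha\Ha(\partial^*E\cap A)\le P(E,A)\le C_d\Ha(\partial^*E\cap A),\qquad
\Ha\big((\partial^*E\setminus\Sigma_\gamma E)\cap\Om\big)=0
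\end{equation}
for all Borel sets $A\subset\Om$.

\begin{definition}
A set $R\subset X$ is \emph{rectifiable} if $\Ha(R\setminus\bigcup_i\partial^*F_i)=0$ for some
sets $F_1,F_2,\ldots$ with $P(F_i,X)<\infty$. We let
$\Hr(A):=\sup\{\Ha(R):R\subset A\text{ rectifiable}\}$.
\end{definition}

If $P(F,\Om)<\infty$, then $\partial^*F\cap\Om$ is rectifiable; to see this, intersect $F$ with
countably many balls $B\Subset\Om$ of finite perimeter. Countable unions of rectifiable sets
are rectifiable. Hence a Borel set $A$ with $\Hr(A)<\infty$ has a rectifiable Borel subset of
measure $\Hr(A)$. We call it the \emph{rectifiable part} of $A$. It contains $\Ha$-almost all
of every rectifiable subset of $A$.

\begin{lemma}\label{lem:sigma}
If $N\subset X$ is $\sigma$-finite, then there is a finite Borel measure $\nu$ on $X$ with
$\limsup_{r\to0}\Theta_\nu(x,r)>0$ for every $x\in N$.
\end{lemma}
\begin{proof}
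The conclusion is preserved by countable unions, since we can sum the measures with small
weights. If $\Ha(N)=0$, then for each $j$ cover $N$ by balls $B_{ij}$ of radius less than $1/j$
with $\sum_ih(B_{ij})\le2^{-j}$, and place the mass $h(B_{ij})$ at the center of $B_{ij}$. The
resulting measure has upper density at least $1/C_d$ on $N$.

Now let $N$ be a Borel set with $\Ha(N)<\infty$ and let $\nu:=\Ha|_N$. By the first case it is
enough to show that for each $\delta>0$ the set
$N_\delta:=\{x\in N:\Theta_\nu(x,r)\le C_d^{-2}\text{ for all }r\le2\delta\}$ is $\Ha$-null.
If a ball $B$ of radius $r\le\delta$ contains a point $x\in N_\delta$, then
$\Ha(N_\delta\cap B)\le\nu(B(x,2r))\le h(B)/2$. Summing over covers gives
$\Ha(N_\delta)\le\Ha(N_\delta)/2$.
\end{proof}

\section{Functions with a $\sigma$-finite singular set}\label{sec:functions}

In this section we show that the variation of a function with a $\sigma$-finite singular set
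can be estimated by looking only at the points where it agrees with a $\BV$ function.

Let $\tau:=1/(2C_d^3)$. For a bounded measurable function $v$ on a ball $B$, let
$\omega(v,B)$ be the supremum of $b-a$ over all $a\le b$ such that
\[
\mu(B\cap\{v\le a\})\ge\tau\mu(B)\quad\text{and}\quad\mu(B\cap\{v\ge b\})\ge\tau\mu(B).
\]
Thus $\omega(\chi_E,B)$ equals $1$ if $B$ is $\tau$-balanced and $0$ otherwise. The first
lemma is the usual discrete convolution argument, compare \cite{HKT}, with medians in place
of averages.

\begin{lemma}\label{lem:median}
Let $v$ be a bounded measurable function and $\nu$ a finite Borel measure on an open set $U$.
Let $\Lambda\ge1$ and $\rho>0$. Suppose that $\omega(v,B)h(B)\le\nu(\Lambda B)$ for all balls
$B$ of radius less than $\rho$ with $\Lambda B\Subset U$. Then $\|Dv\|(U)\le C_\Lambda\nu(U)$,
where $C_\Lambda$ depends only on $C_d$ and $\Lambda$.
\end{lemma}
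\begin{proof}
Fix an open set $U'\Subset U$ and a small $r>0$. Let $\{x_i\}$ be a maximal $r$-separated
subset of $X$, let $B_i:=B(x_i,r)$, and let $\{\phi_i\}$ be a partition of unity by
$C/r$-Lipschitz functions vanishing outside $2B_i$. Put $v_r:=\sum_im_i\phi_i$ in $U'$, where
$m_i$ is a median of $v$ in $B_i$. These functions are uniformly bounded and tend to $v$ at
its Lebesgue points as $r\to0$.

If $2B_j$ meets $B_i$, then $B_j\subset4B_i\subset8B_j$, and so $|m_i-m_j|\le\omega(v,4B_i)$
by the choice of $\tau$. Hence the local Lipschitz constant of $v_r$ is at most
$C\omega(v,4B_i)/r$ in $B_i\cap U'$. Its integral over $U'$ is therefore at most
$C\sum_{B_i\cap U'\ne\emptyset}\nu(4\Lambda B_i)\le C_\Lambda\nu(U)$. Let $r\to0$ and then
$U'\nearrow U$.
\end{proof}

We say that $u$ is \emph{approximately Lipschitz} at $x$ if for some $\ell\in\R$ and $L>0$ the
set $\{y:|u(y)-\ell|>Ld(x,y)\}$ has density zero at $x$.

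\begin{proposition}\label{prop:test}
Let $u\colon\Om\to[0,1]$ be measurable and approximately Lipschitz outside a $\sigma$-finite
set. Let $\kappa$ be a finite Borel measure on $\Om$ such that
\begin{equation}\label{eq:test}
\|Dv\|(U\cap I_{\{u=v\}})\le\kappa(U)
\end{equation}
for every open $U\subset\Om$ and every $v\colon U\to[0,1]$ with $\|Dv\|(U)<\infty$. Then
$\|Du\|(\Om)\le\kappa(\Om)$.
\end{proposition}
\begin{proof}
Call a pair of open sets $(U,V)$ \emph{bad} if $U\Subset\Om$, $P(V,X)<\infty$, and
$\|D(u\chi_{X\setminus V})\|(U)=\infty$.

\textbf{Step 1.} \emph{Let $(U,V)$ be bad, let $A$ be a Borel set with $\Ha(A)<\infty$, and let
$M\ge1$. Then there are a ball $B$ of radius $r<1/M$ with $\lambda B\Subset U$, an open set
$V'\supset V\cup(A\cap\lambda B)$ such that $(\lambda B,V')$ is bad, and numbers $a,b$ with}
\begin{equation}\label{eq:gap}
b-a\ge Mr,\qquad\mu(B\cap\{u\le a\})\ge\tfrac\tau2\mu(B),\qquad
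\mu(B\cap\{u\ge b\})\ge\tfrac\tau2\mu(B).
\end{equation}

We may assume that $M$ exceeds any given structural constant. Let $v:=u\chi_{X\setminus V}$ and
$\nu:=\mu+\kappa+P(V,\cdot)+\Ha|_A$, which is finite on $U$. Since $\|Dv\|(U)=\infty$, the
hypothesis of Lemma \ref{lem:median} fails for the measure $M\nu$. So we find a ball $B$ of
radius $r<1/M$ with $\lambda B\Subset U$, and $0\le a<b\le1$, such that $B\cap\{v\le a\}$ and
$B\cap\{v\ge b\}$ have measure at least $\tau\mu(B)$ and
\begin{equation}\label{eq:nu small}
\nu(\lambda B)<(b-a)h(B)/M.
\end{equation}
As $\mu(B)\le\nu(\lambda B)$, we get $b-a\ge Mr$.

By \eqref{eq:nu small} we can cover $A\cap\lambda B$ by arbitrarily small balls $B_i$ with
$\sum_ih(B_i)<h(B)/M$. Enlarge them as in \eqref{eq:good ball} and let $W$ be their union.
If the balls are small enough, then $\mu(W)\le\tau\mu(B)/2$. The set $V':=V\cup W$ satisfies
\begin{equation}\label{eq:V small}
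P(V',\lambda B)\le2C_dh(B)/M.
\end{equation}
Since $b>0$, the set $\{v\ge b\}$ does not meet $V$, and hence
$\mu(B\cap\{u\ge b\}\setminus V')\ge\tau\mu(B)/2$. For large $M$, \eqref{eq:rel iso} and
\eqref{eq:V small} then force $\mu(B\cap V')<\tau\mu(B)/2$. This proves \eqref{eq:gap}.

Suppose that $v':=u\chi_{X\setminus V'}$ has finite variation in $\lambda B$. For $a<t<b$ the
ball $B$ is $\tau/2$-balanced for $E_t:=\{v'>t\}$, so $P(E_t,\lambda B)\ge\tau h(B)/(4C_P)$ by
\eqref{eq:rel iso}. The set $E_t$ does not meet $V'$, and so $\partial^*E_t$ does not meet
$I_{V'}$. By \eqref{eq:Ambrosio} and \eqref{eq:V small}, for almost every $t\in(a,b)$,
\[
P(E_t,\lambda B\setminus O_{V'})\le C_d\Ha(\partial^*V'\cap\lambda B)\le\frac{Ch(B)}M
\le\frac{\tau h(B)}{8C_P}.
\]
Now $\lambda B\cap O_{V'}\subset I_{\{u=v'\}}$. Thus \eqref{eq:coarea} and \eqref{eq:test} give
\[
(b-a)\frac{\tau h(B)}{8C_P}\le\|Dv'\|(\lambda B\cap O_{V'})\le\kappa(\lambda B),
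\]
which contradicts \eqref{eq:nu small} for large $M$. Hence $(\lambda B,V')$ is bad.

\textbf{Step 2.} Let $u$ be approximately Lipschitz outside $\bigcup_{j\ge1}A_j$, where the
$A_j$ are Borel sets of finite $\Ha$-measure. Suppose that $\|Du\|(U_0)=\infty$ for some open
$U_0\Subset\Om$. Starting from the bad pair $(U_0,\emptyset)$, apply Step 1 repeatedly, with
$A=A_j$ and $M=j$ at the $j$th stage. We obtain balls $B_j$ of radius $r_j<1/j$, numbers
$a_j,b_j$, and bad pairs $(U_j,V_j)$ with
\[
U_j=\lambda B_j\Subset U_{j-1},\qquad V_j\supset V_{j-1}\cup(A_j\cap U_j).
\]
The sets $U_j$ shrink to a point $x$ that belongs to all of them. If $x\in V_j$, then
$U_k\subset V_j\subset V_k$ for large $k$, which is impossible for a bad pair. Therefore $x$
lies in none of the sets $A_j$.

So for some $\ell$ and $L$, the set $\{|u-\ell|>Ld(\cdot,x)\}$ has density zero at $x$. Since
$B_j\subset B(x,2\lambda r_j)\subset3\lambda B_j$, for large $j$ it contains neither of the two
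sets in \eqref{eq:gap}. This gives $jr_j\le b_j-a_j\le4\lambda Lr_j$ for all large $j$, a
contradiction.

Thus $\|Du\|(U)<\infty$ for all open $U\Subset\Om$, and \eqref{eq:test} with $v=u$ completes
the proof.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $E\subset X$ be measurable with $\partial^*E\cap\Om$ $\sigma$-finite. Let $G\subset\Om$ be
a Borel set that contains $\Ha$-almost all of $\partial^*F\cap O_{E\Delta F}\cap\Om$ whenever
$P(F,X)<\infty$. Then $P(E,\Om)\le C_d\Ha(G)$. In particular,
\begin{equation}\label{eq:Federer}
P(E,\Om)\le C_d\Hr(\partial^*E\cap\Om)\le C_d\Ha(\partial^*E\cap\Om).
\end{equation}
\end{corollary}
\begin{proof}
We may assume $\Ha(G)<\infty$. The function $u:=\chi_E$ is approximately Lipschitz outside
$\partial^*E$. Let $U$ and $v$ be as in \eqref{eq:test}, and let $Z:=U\cap I_{\{u=v\}}$. For
$0<t<1$, the set $E\Delta\{v>t\}$ has density zero at each point of $Z$. If
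$P(\{v>t\},U)<\infty$, then intersecting $\{v>t\}$ with balls $B\Subset U$ of finite perimeter,
we see that $\Ha$-almost all of $\partial^*\{v>t\}\cap Z$ lies in $G$. By \eqref{eq:coarea} and
\eqref{eq:Ambrosio}, condition \eqref{eq:test} holds with $\kappa=C_d\Ha|_G$. For
\eqref{eq:Federer}, let $G$ be the rectifiable part of $\partial^*E\cap\Om$.
\end{proof}

Inequality \eqref{eq:Federer} includes Federer's criterion in metric spaces, which we may
therefore use from now on.

\section{Constructing a separating set}\label{sec:separating}

In this section and the next, $E$ is a measurable set with $\mu(E)>0$ and
$\mu(X\setminus E)>0$. It is convenient to measure densities by the function
\[
g(x,r):=\log\frac{\int_Ee^{-d(x,y)/r}\,d\mu(y)}{\int_{X\setminus E}e^{-d(x,y)/r}\,d\mu(y)}.
\]
The integrals are finite, since for $j=0,1,\ldots$ the doubling condition gives
\begin{equation}\label{eq:tail}
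\int_{X\setminus B(x,2^jr)}e^{-d(x,y)/r}\,d\mu(y)\le\mu(B(x,r))\sum_{i\ge j}C_d^{i+1}e^{-2^i}.
\end{equation}
Replacing $E$ by its complement changes the sign of $g$, so each of the statements (b) and
(c) below has a symmetric counterpart.

\begin{lemma}\label{lem:g}
\begin{enumerate}[{\rm(a)}]
\item The function $g(\cdot,r)$ is $2/r$-Lipschitz.
\item If $g(x,r)\ge T$ and $t\ge1$, then $\mu(B(x,tr)\setminus E)\le Ce^{t-T}\mu(B(x,r))$.
\item For each $T\ge0$ there are $L_T\ge1$ and $\delta_T>0$, depending only on $T$ and $C_d$,
such that $g(x,r)\le T$ implies $\mu(B(x,L_Tr)\setminus E)\ge\delta_T\mu(B(x,L_Tr))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the triangle inequality. By \eqref{eq:tail}, the integral of
$e^{-d(x,\cdot)/r}$ over $X$ lies between $e^{-1}\mu(B(x,r))$ and $C\mu(B(x,r))$. This gives
(b). In (c), the integral over $X\setminus E$ is at least $e^{-1}(1+e^T)^{-1}\mu(B(x,r))$.
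Choose $L_T=2^j$ so that the right side of \eqref{eq:tail} is at most half of this, and use
doubling.
\end{proof}

The next lemma says that a set of small density can be cut at a cost much smaller than the
boundary which the cut removes. The proof is De Giorgi's differential inequality for the
volume.

\begin{lemma}\label{lem:cut}
For each $0<\eta<1$ there is $\delta>0$, depending only on $\eta$ and the structural
constants, such that the following holds. Let $B=B(z,r)$, and let $G$ be measurable with
$\Ha(\partial^*G\cap2B)<\infty$ and $\mu(G\cap2B)\le\delta\mu(2B)$. Then there is a ball
$D=B(z,\rho)$, $r<\rho<2r$, with
\[
\Ha(\partial^*D\setminus O_G)\le\eta\,\Ha(\partial^*G\cap D).
\]
\end{lemma}
\begin{proof}
Let $\delta\le1/2$ and suppose that the inequality fails for all $D_\rho:=B(z,\rho)$,
$r<\rho<2r$. Put $m(\rho):=\mu(G\cap D_\rho)$ and
$q(\rho):=\Ha(\partial^*D_\rho\setminus O_G)>0$. By \eqref{eq:Ambrosio} and
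\eqref{eq:slices} with $A=X\setminus O_G$, we have $\alpha q\le m'$ almost everywhere. In
particular $m>0$ in $(r,2r)$. Moreover,
\[
\partial^*(G\cap D_\rho)\subset(\partial^*G\cap\overline{D_\rho})\cup
(\partial^*D_\rho\setminus O_G),
\]
and $\Ha(\partial^*G\cap\partial D_\rho)=0$ for all but countably many $\rho$. Hence
\eqref{eq:iso} and \eqref{eq:Federer} give, for almost every $\rho$,
\[
\Big(\frac{m(\rho)}{\mu(2B)}\Big)^{1-1/s}h(2B)\le CP(G\cap D_\rho,X)\le\frac{Cq(\rho)}\eta
\le\frac{Cm'(\rho)}\eta .
\]
So the increasing function $(m/\mu(2B))^{1/s}$ has derivative at least $c\eta/r$ almost
everywhere in $(r,2r)$. It follows that $\delta^{1/s}\ge c\eta$, which is false for small
$\delta$.
\end{proof}

Given a ball $B_0=B(x_0,R)$, we write $r_k:=2^{-k}R$ and $g_k:=g(\cdot,r_k)$. For $T>0$ and
$m\in\N$, let
\begin{equation}\label{eq:Sm}
S_m:=\{x\in(\lambda+6)B_0:\ g_m(x)=0\text{ and }|g_k(x)|\le T+12\text{ for }0\le k\le m\}.
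\end{equation}
This is the part of the interface at scale $r_m$ that is also visible at all the larger
scales. It need not separate $E$ from its complement, because $E$ may have long thin
tentacles. We now show that the tentacles can be cut off at a small total cost, uniformly
in $m$.

\begin{proposition}\label{prop:separating}
For each $0<\eps<1$ there is $T>4$, depending only on $\eps$ and the structural constants,
such that the following holds. Let $B_0$ be a ball, let $m\in\N$, and let $S_m$ be covered by
finitely many balls $B_i=B(y_i,r_{k_i})$, $i\ge1$, with $0\le k_i\le m$. Then there are balls
$V_i\subset20B_i$ with $\Ha(\partial^*V_i)\le Ch(B_i)$, and a measurable set $F$, such that
\begin{equation}\label{eq:sep boundary}
\Ha\Big((\partial^*F\cap\lambda B_0)\setminus\bigcup_{i\ge1}\partial^*V_i\Big)
\le\eps\sum_{i\ge1}h(B_i)
\end{equation}
and
\begin{equation}\label{eq:sep volume}
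\mu(B_0\cap(E\Delta F))\le\eps\mu(B_0)+\sum_{i\ge1}\mu(V_i)
+\mu\big(B_0\cap(E\Delta\{g_m>0\})\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $0<\eta\le1/2$ be a small number, to be fixed in Step 4; the number $T$ will be large
depending on $\eta$ and $\eps$. By \eqref{eq:good ball} and \eqref{eq:Ambrosio}, choose
$V_i=t_iB_i$ with $10<t_i<20$ and $\Ha(\partial^*V_i)\le Ch(B_i)$.

\textbf{Step 1: the regions.} Let $W_0:=\lambda B_0$, and for $k=0,\ldots,m$ let
\[
Y_k:=\{x\in W_k:|g_k(x)|\le T\}\setminus\bigcup_{k_i=k}V_i,\qquad
W_{k+1}:=\bigcup_{x\in Y_k}B(x,3r_k).
\]
If $x\in W_{m+1}$, then $\dist(x,Y_k)<6r_k$ for all $k\le m$. Hence $x\in(\lambda+6)B_0$, we
have $|g_k(x)|\le T+12$ for all $k\le m$, and $x$ lies in none of the balls $B_i$, $i\ge1$.
Thus $x\notin S_m$, which means that $g_m(x)\ne0$. So the set $F_{m+1}:=\{g_m>0\}$ has no
boundary in $W_{m+1}$.

\textbf{Step 2: the sets.} We define $F_m,F_{m-1},\ldots,F_0$, going from small scales to large
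ones, so that $p_k:=\Ha(\partial^*F_k\cap W_k)<\infty$ and
\begin{equation}\label{eq:invariant}
F_k\subset\bigcup_{j=\min\{k,m\}}^m\{g_j\ge-40\},\qquad
X\setminus F_k\subset\bigcup_{j=\min\{k,m\}}^m\{g_j\le40\}.
\end{equation}
Both conditions hold for $k=m+1$, with $p_{m+1}=0$.

Suppose that $F_{k+1}$ has been defined. Let $\{z_l\}$ be a maximal $r_k$-separated subset of
$Y_k\cap\{|g_k|=T\}$. It is finite, and $B(z_l,2r_k)\subset W_{k+1}$. Let
$G_l:=X\setminus F_{k+1}$ if $g_k(z_l)=T$, and $G_l:=F_{k+1}$ if $g_k(z_l)=-T$.

In the first case, by \eqref{eq:invariant} and Lemma \ref{lem:g}(c), every point of $G_l$ is
the center of a ball of radius at most $L_{40}r_k$ in which $X\setminus E$ has relative measure
at least $\delta_{40}$. The $5$-covering theorem and Lemma \ref{lem:g}(b) give
\[
\mu(G_l\cap B(z_l,2r_k))\le C\mu\big(B(z_l,(2+L_{40})r_k)\setminus E\big)
\le Ce^{-T}\mu(B(z_l,r_k)).
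\]
The second case is symmetric. So for large $T$, Lemma \ref{lem:cut} provides balls
$D_l=B(z_l,\rho_l)$, $r_k<\rho_l<2r_k$, with
$\Ha(\partial^*D_l\setminus O_{G_l})\le\eta\Ha(\partial^*F_{k+1}\cap D_l)$. Put
\[
\Gamma_k:=\bigcup_l(\partial^*D_l\setminus O_{G_l}),\qquad
q_k:=\Ha\Big(\partial^*F_{k+1}\cap\bigcup_lD_l\Big).
\]
The balls $D_l$ have bounded overlap, and therefore
\begin{equation}\label{eq:cuts}
\Ha(\Gamma_k)\le C\eta q_k .
\end{equation}

To \emph{paint} a ball will mean to add it to the current set if $g_k>0$ at its center, and to
remove it otherwise. Start from
\[
F':=\big(F_{k+1}\cap\{|g_k|\le T\}\big)\cup\{g_k>T\}.
\]
Paint all the balls $D_l$ and call the result $F''$. The order does not matter: we have
$|g_k-g_k(z_l)|\le4<T$ on $\overline{D_l}$, so balls of opposite signs have disjoint closures.
Finally paint the balls $V_i$ with $k_i=k$, in any order, and call the result $F_k$. Every
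painted ball has radius less than $20r_k$, so \eqref{eq:invariant} holds by Lemma
\ref{lem:g}(a).

\textbf{Step 3: the boundary.} We claim that
\begin{equation}\label{eq:inclusion}
\partial^*F_k\cap W_k\subset\Big((\partial^*F_{k+1}\cap W_{k+1})\setminus\bigcup_lD_l\Big)
\cup\Gamma_k\cup\bigcup_{k_i=k}\partial^*V_i .
\end{equation}
In particular $p_k<\infty$, which completes the induction.

Let $x\in W_k$ lie outside the right side. Each $V_i$ with $k_i=k$ has density $0$ or $1$ at
$x$. If one of them has density $1$, then the last such ball to be painted shows that
$x\notin\partial^*F_k$. Otherwise $x$ lies in none of them and $F_k\Delta F''$ has density zero
at $x$, so it is enough to show that $x\notin\partial^*F''$. This is clear if $x\in I_{D_l}$ for
some $l$. Assume that $x\notin\bigcup_lI_{D_l}$. Then $x\notin\bigcup_lD_l$, and so
$|g_k(x)|\ne T$ by the maximality of $\{z_l\}$.

If $g_k(x)>T$, then $F'$ contains a neighborhood of $x$, and so does $F''$. The case
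$g_k(x)<-T$ is symmetric. If $|g_k(x)|<T$, then $x\in Y_k\subset W_{k+1}$, and hence
$x\notin\partial^*F_{k+1}$. Near $x$ we have $F''\Delta F_{k+1}\subset\bigcup_l(D_l\cap G_l)$.
Since $x\notin\Gamma_k$, for each $l$ either $x\in O_{D_l}$ or $x\in O_{G_l}$. So
$F''\Delta F_{k+1}$ has density zero at $x$, and \eqref{eq:inclusion} is proved.

\textbf{Step 4: the estimates.} Let $F:=F_0$. If $\eta$ is small, then \eqref{eq:cuts} and
\eqref{eq:inclusion} give
\[
p_k\le p_{k+1}-\tfrac12q_k+C\sum_{k_i=k}h(B_i).
\]
Summing over $k$ and using $p_{m+1}=0$, we get $\sum_kq_k\le C\sum_{i\ge1}h(B_i)$. Iterating
\eqref{eq:inclusion}, we see that the set in \eqref{eq:sep boundary} is contained in
$\bigcup_k\Gamma_k$. Its measure is thus at most $C\eta\sum_{i\ge1}h(B_i)$, and
\eqref{eq:sep boundary} follows by choosing $\eta$ small.

Let $x\notin\bigcup_iV_i$ with $g_m(x)>0$. Then $x\in F$ unless $g_k(x)\le4-T$ for some $k$,
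since otherwise $x$ is never removed. If $g_k(x)\le4-T$, then
$\mu(E\cap B(x,5r_k))\le Ce^{-T}\mu(B(x,r_k))$ by Lemma \ref{lem:g}(b). By the $5$-covering
theorem, the points of $E\cap B_0$ for which such a $k$ exists form a set of measure at most
$Ce^{-T}\mu(2B_0)$. Together with the symmetric estimate for $X\setminus E$, this gives
\eqref{eq:sep volume} for large $T$.
\end{proof}

\section{Strong boundary points}\label{sec:strong}

In this section we find strong boundary points at which a given measure has zero density.
Let $\Lambda:=\lambda+7$ and $\tau_0:=\min\{\tau,\delta_0\}$, where $L_0$ and $\delta_0$ are
the constants of Lemma \ref{lem:g}(c) for $T=0$.

\begin{proposition}\label{prop:descent}
There are structural constants $c_0,\beta_0>0$ and $A\ge1$ with the following property. Let
$B_0=B(x_0,R)$ be $\tau_0$-balanced and suppose that
\begin{equation}\label{eq:little rect}
\Hr(\Sigma_{\beta_0}E\cap\lambda B_0)<c_0h(B_0).
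\end{equation}
Let $\nu$ be a Borel measure and let $\theta>0$ satisfy $\Theta_\nu(x_0,\Lambda R)\le\theta$.
Then there is a $\tau_0$-balanced ball $B(y,r)$, with $y\in(\lambda+6)B_0$ and
$r\le R/(3\Lambda)$, such that
\begin{enumerate}[{\rm(i)}]
\item $B(y,t)$ is $\beta_0$-balanced for all $t\in[r,R]$;
\item $\Theta_\nu(y,t)\le A\theta$ for all $t\in[r,R]$;
\item $\Theta_\nu(y,\Lambda r)\le\theta/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We will fix a small structural $\eps$ and a large structural $A$ at the end; the constants $C$
below do not depend on them. Let $T$ be given by Proposition \ref{prop:separating}, let $S_m$ be
as in \eqref{eq:Sm}, and define the closed set
\[
K:=\{x\in X:|g_k(x)|\le T+12\text{ for all }k\ge0\}.
\]
If $y\in S_m$, then by Lemma \ref{lem:g}(c) the ball $B(y,L_0r_m)$ is $\tau_0$-balanced and the
balls $B(y,L_{T+12}r_k)$, $0\le k\le m$, are $\delta_{T+12}$-balanced. By doubling, we can
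choose $\beta_0$, depending only on $T$ and $C_d$, so that (i) holds for all $y\in S_m$ with
$r=L_0r_m$, and so that $K\subset\Sigma_{\beta_0}E$.

Suppose that the required ball does not exist. Then for all large $m$, every $y\in S_m$
violates (ii) or (iii) with $r=L_0r_m$. We cover $S_m$ by two finite families of balls, using
the fact that $\nu(\Lambda B_0)\le C\theta h(B_0)$.

If $y$ violates (ii) at the radius $t$, then $B(y,t)\subset\Lambda B_0$, and for large $A$ we
must have $t<R/10$. By the $5$-covering theorem we find finitely many disjoint balls
$B(y_i,t_i)$, $i\in I_1$, of this kind such that the balls $B(y_i,5t_i)$ cover all such points
$y$. Let $B_i:=B(y_i,r_{k_i})$, where $5t_i\le r_{k_i}<10t_i$. Then $0\le k_i\le m$ and
\[
\sum_{i\in I_1}h(B_i)\le\frac C{A\theta}\sum_{i\in I_1}\nu(B(y_i,t_i))\le\frac CAh(B_0).
\]
Among the points of $S_m$ that violate (iii), choose a maximal $r_m$-separated set
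$\{y_i\}_{i\in I_2}$, and let $B_i:=B(y_i,r_m)$. The balls $\Lambda L_0B_i$ have bounded
overlap, and for large $m$ they lie in $\Lambda B_0$. Hence
\[
\sum_{i\in I_2}h(B_i)\le\frac C\theta\sum_{i\in I_2}\nu(\Lambda L_0B_i)\le Ch(B_0).
\]

Let $F^m$ be the set given by Proposition \ref{prop:separating} for this cover. By
\eqref{eq:sep boundary} and \eqref{eq:Federer} we have $P(F^m,\lambda B_0)\le Ch(B_0)$, so a
subsequence converges in $L^1(\lambda B_0)$ to a set $F$ with $P(F,\lambda B_0)<\infty$.

Let $U\Subset\lambda B_0\setminus K$ be open. Every limit point of a sequence of points
$w_m\in S_m$ belongs to $K$. So for large $m$, the set $U$ meets none of the sets
$\partial^*V_i$, $i\in I_2$, and then $P(F^m,U)\le C(\eps+A^{-1})h(B_0)$. By lower
semicontinuity,
\begin{equation}\label{eq:off K}
P(F,\lambda B_0\setminus K)\le C(\eps+A^{-1})h(B_0).
\end{equation}
Next, $\sum_i\mu(V_i)\le C(A^{-1}+2^{-m})\mu(B_0)$. The last term of \eqref{eq:sep volume}
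tends to zero, by Lemma \ref{lem:g}(c) and Lebesgue's density theorem. Therefore
\[
\mu(B_0\cap(E\Delta F))\le(\eps+CA^{-1})\mu(B_0).
\]

Now fix $\eps$ and $A$ so that $B_0$ is $\tau_0/2$-balanced for $F$ and the right side of
\eqref{eq:off K} is at most $\tau_0h(B_0)/(8C_P)$. By \eqref{eq:rel iso} we have
$P(F,\lambda B_0)\ge\tau_0h(B_0)/(4C_P)$, and so
\[
C_d\Ha(\partial^*F\cap K\cap\lambda B_0)\ge P(F,K\cap\lambda B_0)\ge\frac{\tau_0h(B_0)}{8C_P}.
\]
The set on the left is a rectifiable subset of $\Sigma_{\beta_0}E\cap\lambda B_0$. This
contradicts \eqref{eq:little rect} with $c_0:=\tau_0/(8C_PC_d)$.
\end{proof}

\begin{corollary}\label{cor:point}
There are structural constants $\theta_0>0$ and $0<\beta\le\min\{\beta_0,\gamma\}$ with the
following property. Let $B_0=B(x_0,R_0)$ be $\tau_0$-balanced. Let $\nu$ be a Borel measure
such that $\Theta_\nu(x_0,\Lambda R_0)\le\theta_0$ and $\Hr(\Sigma_\beta E\cap U)\le\nu(U)$
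for all open $U\subset\Lambda B_0$. Then there is a point
$x\in\Sigma_\beta E\cap\overline{\Lambda B_0}$ with $\lim_{t\to0}\Theta_\nu(x,t)=0$.
\end{corollary}
\begin{proof}
Choose $\theta_0$ so that $\theta_0h(\Lambda B)<c_0h(B)$ for all balls $B$. We apply Proposition
\ref{prop:descent} repeatedly, with $\theta=2^{-j}\theta_0$ in the $j$th ball. This gives
$\tau_0$-balanced balls $B_j=B(x_j,R_j)$ with
\[
R_{j+1}\le R_j/(3\Lambda),\qquad\Lambda B_{j+1}\subset\Lambda B_j,\qquad
\Theta_\nu(x_j,\Lambda R_j)\le2^{-j}\theta_0;
\]
the last two properties ensure that \eqref{eq:little rect} holds at every stage. The centers
converge to a point $x\in\overline{\Lambda B_0}$ with $d(x,x_j)\le\Lambda R_j$.

Let $j\ge1$ and $2\Lambda R_{j+1}<t\le2\Lambda R_j$. Then
\[
B(x_{j+1},t/(2\Lambda))\subset B(x,t)\subset B(x_{j+1},2t).
\]
By (i) and doubling, $B(x,t)$ is $c\beta_0$-balanced. So $x\in\Sigma_\beta E$ with
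$\beta:=\min\{c\beta_0,\beta_0,\gamma\}$. If $2t\le R_j$, then (ii) gives
$\Theta_\nu(x,t)\le C\Theta_\nu(x_{j+1},2t)\le C2^{-j}$. If $2t>R_j$, we use instead
$B(x,t)\subset B(x_j,3\Lambda R_j)$ and $3\Lambda R_j\le R_{j-1}$. Then (ii) at the previous
stage gives the same bound.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\beta$ be as in Corollary \ref{cor:point} and let $\Sigma:=\Sigma_\beta E\cap\Om$. If
$P(E,\Om)<\infty$, then both inequalities follow from \eqref{eq:Ambrosio}, because
$\beta\le\gamma$. It remains to show that $\Hr(\Sigma)<\infty$ implies $P(E,\Om)<\infty$.

Let $\kappa$ be the restriction of $\Ha$ to the rectifiable part of $\Sigma$. By Lemma
\ref{lem:sigma}, there is a finite measure $\nu_0$ with $\limsup_{r\to0}\Theta_{\nu_0}(x,r)>0$
at every $x\in\Sigma$. We claim that every $\tau$-balanced ball $B$ with $\Lambda B\Subset\Om$
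satisfies
\[
\kappa(\Lambda B)\ge\theta_0h(\Lambda B).
\]
Otherwise Corollary \ref{cor:point} applies to $B$ and $\nu:=\kappa+t\nu_0$ for a small $t>0$.
It gives a point of $\Sigma$ at which $\Theta_{\nu_0}$ tends to zero, which is impossible. Thus
$\omega(\chi_E,B)h(B)\le C\kappa(\Lambda B)$ whenever $\Lambda B\Subset\Om$, and Lemma
\ref{lem:median} gives $P(E,\Om)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
We use the decomposition $Dv=D^av+D^jv+D^cv$ of the derivative of a $\BV$ function; see
\cite[Sections 3.7 and 3.9]{AFP}. Here $|D^av|=|\nabla v|\,dx$ and
$|D^jv|=|v^+-v^-|\,\Ha^{n-1}|_{J_v}$, while $D^cv$ is concentrated on a Lebesgue null set and
vanishes on $\sigma$-finite sets. This gives the inequality ``$\ge$''. For the other one, we may
assume that
\[
\kappa:=|\nabla u|\,dx+|u^+-u^-|\,\Ha^{n-1}|_{J_u}
\]
is a finite measure. Replacing $u$ by $M\arctan(u/M)$ preserves the hypothesis and the set
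$J_u$, and does not increase $\kappa$. These functions tend to $u$ in $L^1_{\loc}(\Om)$ as
$M\to\infty$. So by lower semicontinuity and an affine change of values, we may assume that
$0\le u\le1$.

By Proposition \ref{prop:test} it suffices to check \eqref{eq:test}. Let $\|Dv\|(U)<\infty$ and
$Z:=U\cap I_{\{u=v\}}$. At points of $Z$, the functions $u$ and $v$ have the same approximate
differentials and the same one-sided approximate limits. Hence
$|D^av|(Z)+|D^jv|(Z)\le\kappa(U)$.

Let $N$ be a $\sigma$-finite Borel set outside which $u$ is approximately differentiable, and
let $\widetilde u$ denote the approximate limit of $u$ in $\Om\setminus N$. To see that
$|D^cv|(Z)=0$, it is enough to show that $\|Dv\|(H)=0$ for every Borel set
$H\subset Z\setminus N$ of Lebesgue measure zero. By \cite[3.1.8]{Fed}, $H$ is a countable union
of sets on which $\widetilde u$ is Lipschitz. The coarea formula for Lipschitz functions then
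gives $\Ha^{n-1}(H\cap\{\widetilde u=t\})=0$ for almost every $t$. Since
$H\cap\partial^*\{v>t\}\subset\{\widetilde u=t\}$, we get $\|Dv\|(H)=0$ from \eqref{eq:coarea}
and \eqref{eq:Ambrosio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The function $u=\chi_E$ has approximate differential zero outside $\partial^*E$, and
$J_u=\mathcal NE\cap\Om$. So Theorem \ref{thm:functions} gives the first equality. The second
follows from $\mathcal NE\subset\Sigma_{1/2}E\subset\partial^*E$, since
$P(E,\Om)=\Ha^{n-1}(\partial^*E\cap\Om)$ when the perimeter is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:removable}]
Recall that $\mu(K)=0$.

(a)$\Rightarrow$(b). By \eqref{eq:coarea} it suffices to consider $u=\chi_E$ with
$P(E,\Om\setminus K)<\infty$. By \eqref{eq:Ambrosio}, the set $\partial^*E\cap\Om$ is
$\sigma$-finite and $\Hr(\partial^*E\cap\Om)<\infty$. Thus $P(E,\Om)<\infty$ by
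\eqref{eq:Federer}. Now $\partial^*E\cap\Om\cap K$ is rectifiable, hence $\Ha$-null, and so
$P(E,\Om\cap K)=0$.

(b)$\Rightarrow$(c). If $g$ is an upper gradient of $u$ in $X\setminus K$, then
$\|Du\|(\lambda B)=\|Du\|(\lambda B\setminus K)\le\int_{\lambda B}g\,d\mu$. Now apply the
Poincar\'e inequality for $\BV$ functions in $X$.

(c)$\Rightarrow$(a). Let $\lambda'$ be the dilation constant of the Poincar\'e inequality in
$X\setminus K$, and let $P(F,X)<\infty$. Given a ball $B$ of radius $r$, pick
$x'\in B\setminus K$. Approximate $\chi_F$ in $5\lambda'B\setminus K$ as in the definition of
the total variation, by functions with values in $[0,1]$, and cut them off away from
$B(x',3\lambda'r)$. The Poincar\'e inequality in $B(x',2r)\setminus K$ gives
\[
\min\{\mu(B\cap F),\mu(B\setminus F)\}\le C'rP(F,5\lambda'B\setminus K),
\]
with $C'$ independent of $B$. By Lemma \ref{lem:median}, $P(F,U)\le C''P(F,U\setminus K)$ for
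all open sets $U$, with $C''$ independent of $U$. Letting $U$ decrease to $K$, we get
$P(F,K)=0$. Hence $\Ha(\partial^*F\cap K)=0$.
\end{proof}

\section{An example}\label{sec:example}

Nontrivial subsets of the line without points of density $1/2$ are known from the work of
Kolyada, Szenes, and Kurka \cite{Kol,Sz,Ku}. A sparse construction of this kind shows that the
hypothesis of Theorem \ref{thm:normal} cannot be weakened. We denote by $\Ha^\varphi$ the
Hausdorff measure with gauge $\varphi$.

\begin{proposition}\label{prop:example}
Let $n\ge1$ and $0<\beta\le1/2$, and let $\varphi$ be an increasing gauge with
$\varphi(r)/r^{n-1}\to0$ as $r\to0$. Then there is a measurable set $E\subset\R^n$ with
$P(E,\R^n)>0$ such that $\Ha^\varphi(\partial^*E)=0$, the set $\Sigma_\beta E$ is contained in
countably many hyperplanes, and $\Sigma_{1/2}E=\emptyset$.
\end{proposition}
\begin{proof}
Fix $0<\eps<1/2$ so small that a slab of width $\eps$ fills at most the proportion $\beta/2$ of
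any unit ball. Choose $r_j>0$ with $r_{j+1}\le\eps r_j/(20j)$ and
$3^j\varphi(2nr_j)r_j^{1-n}\to0$. Let $E_0:=(-\infty,0)$ and $J_0:=\{0\}$, and define
\[
E_j:=E_{j-1}\,\Delta\bigcup_{p\in J_{j-1}}\big(p+r_j,\,p+(1+\eps)r_j\big),\qquad
J_j:=J_{j-1}+\{0,r_j,(1+\eps)r_j\}.
\]
Then $\partial E_j=J_j$, and the points of $J_j$ are at least $\eps r_j$ apart. The compact set
\[
J:=\Big\{\sum_{j\ge1}d_jr_j:\ d_j\in\{0,1,1+\eps\}\Big\}
\]
is covered by the $3^{j-1}$ intervals $[p,p+2r_j]$, $p\in J_{j-1}$, and these intervals contain
all changes made from stage $j$ on. Hence $\Ha^\varphi(J\times\R^{n-1})=0$, and outside $J$ the
functions $\chi_{E_j}$ converge to a locally constant function $\chi_{E_\infty}$. Let
$E:=E_\infty\times\R^{n-1}$. Then $\partial^*E\subset J\times\R^{n-1}$. Both $E$ and its
complement contain half-spaces, so $P(E,\R^n)>0$.

Let $x\in\R^n$ have first coordinate $x_1=\sum_jd_jr_j\in J$, and put
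$H:=(-\infty,0)\cup(1,1+\eps)$. In $(-2,2)$, the set $(E_\infty-x_1)/r_j$ or its complement
agrees with $H-d_j$ outside a set whose measure tends to zero as $j\to\infty$.

If $d_j\ne0$, then $(H-d_j)\cap(-1,1)$ is an interval of length $\eps$. So if this happens for
infinitely many $j$, the balls $B(x,r_j)$ show that $x\notin\Sigma_\beta E$. Thus
$\Sigma_\beta E\subset\bigcup_jJ_j\times\R^{n-1}$. If $d_j=0$ for all large $j$, then the balls
$B(x,2r_j)$ show that $x\notin\Sigma_{1/2}E$, because $H\times\R^{n-1}$ fills more than half of
$B(0,2)$. Since $\Sigma_{1/2}E\subset\Sigma_\beta E$, we conclude that
$\Sigma_{1/2}E=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AFP}L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
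Oxford University Press, New York, 2000.

\bibitem{AMP}L. Ambrosio, M. Miranda, Jr., and D. Pallara,
\textit{Special functions of bounded variation in doubling metric measure spaces},
Quad. Mat. 14, Seconda Univ. Napoli, Caserta, 2004, 1--45.

\bibitem{BC}Z. M. Balogh and M. Cs\"ornyei,
\textit{Scaled-oscillation and regularity},
Proc. Amer. Math. Soc. 134 (2006), 2667--2675.

\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBL}A. Bj\"orn, J. Bj\"orn, and P. Lahti,
\textit{Removable sets for Newtonian Sobolev spaces and a characterization of $p$-path almost
open sets}, arXiv:2105.09012.

\bibitem{BDG}A. M. Bruckner, R. O. Davies, and C. Goffman,
\textit{The essential boundary of certain sets},
Proc. Amer. Math. Soc. 96 (1986), 579--584.

\bibitem{Chl}M. Chleb\'ik,
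\textit{Going beyond variation of sets},
Nonlinear Anal. 153 (2017), 230--242.

\bibitem{Fed}H. Federer,
\textit{Geometric measure theory},
Springer-Verlag, New York, 1969.

\bibitem{HKT}T. Heikkinen, P. Koskela, and H. Tuominen,
\textit{Sobolev-type spaces from generalized Poincar\'e inequalities},
Studia Math. 181 (2007), 1--16.

\bibitem{Kol}V. I. Kolyada,
\textit{On the metric Darboux property},
Anal. Math. 9 (1983), 291--312.

\bibitem{Kos}P. Koskela,
\textit{Removable sets for Sobolev spaces},
Ark. Mat. 37 (1999), 291--304.

\bibitem{Ku}O. Kurka,
\textit{Optimal quality of exceptional points for the Lebesgue density theorem},
Acta Math. Hungar. 134 (2012), 209--268.

\bibitem{L-new}P. Lahti,
\textit{A new Federer-type characterization of sets of finite perimeter},
Arch. Ration. Mech. Anal. 236 (2020), 801--838.

\bibitem{L-rem}P. Lahti,
\textit{Capacitary density and removable sets for Newton-Sobolev functions in metric spaces},
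arXiv:2211.01235.

\bibitem{L-Fed}P. Lahti,
\textit{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{LL}P. Lahti and Y. Li,
\textit{Lipschitz numbers and fine differentiability on metric measure spaces},
preprint 2026, arXiv:2610.29359.

\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{Sz}A. Szenes,
\textit{Exceptional points for Lebesgue's density theorem on the real line},
Adv. Math. 226 (2011), 764--778.

\end{thebibliography}
\end{document}
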